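# First-order collapse of interacting self-avoiding trails on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed interacting self-avoiding trails (ISAT) on the triangular lattice, with Boltzmann weights $u$ and $\tau$ for sites visited twice and three times. Simulations of this model indicate a first-order coil–crystal transition, while its Bethe lattice solution gives a line of critical end-points that has been read as a continuous transition. We prove that, for every sufficiently small $u$, the free energy per monomer on the triangular lattice is not differentiable in $\tau$. At the transition, the fraction of monomers on triply visited sites jumps by an amount bounded below uniformly in $u$, to a value that tends to one as $u\to0$. The trail is fully flexible and undirected, and no mean-field approximation is made.

## I. Introduction

A polymer in dilute solution collapses when the solvent becomes poor. The usual coil–globule transition is continuous and is described by a tricritical point [1]. An attraction acting between three monomers may instead drive the coil directly into a dense state.

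Self-avoiding trails offer a simple setting for this question. A trail uses each lattice edge at most once but may revisit sites, and the interactions are carried by the revisited sites [2]. Doukas, Owczarek and Prellberg [3] gave independent weights $u$ and $\tau$ to the doubly and triply visited sites of the triangular lattice. Their simulations show coil, globule and crystal phases meeting at $(u,\tau)=(5/3,25/3)$, and bimodal energy distributions on the coil–crystal boundary. Similar behavior was seen in related models [4], and a field theory of multicritical collapse in trails was developed in Ref. [5].

Oliveira and Stilck [6] solved the model on the Bethe lattice of coordination $q=6$ and recovered the same multicritical point. Their coil–crystal boundary is a line of critical end-points. They interpreted it as a continuous transition and noted the conflict with the simulations. Further variants have been solved on Bethe and Husimi lattices [7,8], but such solutions cannot establish a transition on a regular lattice.

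Proofs of collapse have relied on a simplified geometry. They cover partially directed walks in two [9] and three [10] dimensions, prudent walks [11] and the complete graph [12]. For unrestricted walks, weak attraction is understood in high dimensions [13]. We know of no proof that the bulk free energy of an unrestricted walk or trail with short-range attraction is singular on a two-dimensional lattice.

Here we prove that the coil–crystal transition on the triangular lattice exists and is of first order for all small $u$. The strategy comes from the contour arguments of Peierls and of Pirogov and Sinai [14], and from Fisher's droplet picture [15]. Their standard form does not apply, because the coil is critical and the requirement of a single chain is nonlocal. We therefore compare droplet walls with fluctuating polymer lines. We control droplet interiors by an entropy inequality of Shearer's type [16], applied to a random "dead leaves" covering [17].

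Section II defines the model and states the result. Walls are treated in Sec. III and interiors in Sec. IV. The proof is completed in Sec. V and discussed in Sec. VI.

## II. Definition of the model and elementary bounds

A closed trail is a closed path that uses no edge twice, with no marked origin or direction. Equivalently, it is a finite set of bonds, paired at each site so as to form one circuit. A site visited $k$ times holds $k$ monomers and has weight $\omega_k$, with $\omega_0=1$. We call it *light* if $k\le1$, *double* if $k=2$ and *full* if $k=3$.

If $N_k$ sites are visited $k$ times, the trail has $n=N_1+2N_2+3N_3$ monomers and weight $w=\omega_1^{N_1}\omega_2^{N_2}\omega_3^{N_3}$. Let $Z_n(\omega)$ be the total weight of closed trails with $n$ monomers, up to translation, and put

$$
f(u,\tau)=\lim_{n\to\infty}\frac1n\ln Z_n(1,u,\tau),\qquad
\rho_\pm(\tau)=3\,\frac{\partial^\pm f}{\partial\ln\tau}. \tag{1}
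$$

The function $f$ is convex in $\ln\tau$. Where its one-sided derivatives agree, $\rho_\pm$ is the limiting fraction of monomers on full sites. In the notation of Ref. [6], $u=e^{\beta_1}$ and $\tau=e^{\beta_2}$.

**Theorem.** *There is a constant $c>0$ with the following property. For every $\eta\in(0,c)$ there is $u_0>0$ such that, for each $u\in[0,u_0]$, some $\tau_c\in(1.79,13)$ satisfies*

$$
\rho_-(\tau_c)\le1-c,\qquad \rho_+(\tau_c)\ge1-\eta. \tag{2}
$$

Below, $A$ denotes a constant that may change from line to line. Once $\omega_1$ is bounded away from zero, it does not depend on $n$, $u$, $\tau$ or $\eta$. We write $a_1=5\omega_1$, $a_2=15\omega_2$ and $a_3=15\omega_3$.

### A. Concatenation

We use Hammersley's argument [18]. Let $P_n$ be the weight of trails with a horizontal bond in both their top and bottom rows. Place one such trail just above another, and exchange two facing horizontal bonds for the two edges joining them. Given their lengths, the two trails can be recovered, so $P_nP_{n'}\le P_{n+n'}$.

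Any trail enters this class after at most two bonds are detoured through new sites. Thus $P_n\le Z_n\le A(P_n+P_{n+1}+P_{n+2})$, and the limit in Eq. (1) exists.

Let $\mathcal N$ be the set of weights with $\lim n^{-1}\ln Z_n\le0$. This is the non-polymerized phase. There $P_n\le1$, so

$$
Z_n(\omega)\le A\qquad(\omega\in\mathcal N). \tag{3}
$$

The canonical model corresponds to the boundary point $\omega=(x,ux^2,\tau x^3)$ of $\mathcal N$, where $x=e^{-f}$. Joining two directed paths with three possible steps produces $3^{n-o(n)}$ self-avoiding polygons, so $x\le1/3$.

### B. Kinetic growth

Grow a trail by choosing uniformly among the available edges, as in Ref. [3]. A given closed trail through the first bond has probability $5^{-N_1}15^{-N_2-N_3}$. Hence the trails with prescribed $N_k$ have total weight at most

$$
A\,a_1^{N_1}a_2^{N_2}a_3^{N_3}. \tag{4}
$$

### C. Dense regions

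For a finite set of sites $\Lambda$, let $\partial\Lambda$ be its *shell*, the set of outside sites adjacent to it. Let $Y(\Lambda)$ be the total weight of configurations on $\Lambda$ in which the sites adjacent to $\partial\Lambda$ are full and no circuit closes within $\Lambda$.

Suppose that pairings are chosen at full sites one at a time. If at most one, two or three pairs of bonds at a site are already connected, then at least $12$, $10$ or $8$ of its $15$ pairings close no circuit.

For a rhombus $Q$ and $\omega\in\mathcal N$,

$$
(12\omega_3)^{|Q|}\le Y(Q)\le A^{|\partial Q|}. \tag{5}
$$

The lower bound follows by filling $Q$ with full sites in lexicographic order. For the upper bound, six sites of $\partial Q$ receive a single bond, and we join them in pairs along the shell. Every circuit then visits a boundary site of $Q$. These sites are full and connected, so changing their pairings merges all the circuits. The resulting map is at most $15^{|\partial Q|}$-to-one, and Eq. (3) applies.

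In particular, $a_3\le5/4$ on $\mathcal N$.

### D. Range of the weights

Fix a small $u$ and vary $\tau$. By Eq. (4), at least one $a_k$ is at least one on the boundary of $\mathcal N$, and $a_2<1$. Hence $x\ge1/5$ for small $\tau$. Also $x$ is continuous and non-increasing, and $x\to0$ as $\tau\to\infty$ because $a_3\le5/4$.

Choose $\tau_2$ with $x=0.186$. There $a_1<1$, so $a_3\ge1$. Let $\tau_1$ be the largest $\tau<\tau_2$ with $a_3=0.995$. Since $\tau=a_3/(15x^3)$, we have $[\tau_1,\tau_2]\subset(1.79,13)$.

On this interval the weights, and their small perturbations used below, satisfy

$$
0.1859\le\omega_1\le\tfrac13,\qquad \omega_2\le\varepsilon,\qquad 0.994\le a_3\le1.26, \tag{6}
$$

where $\varepsilon=u_0$ will be small. Throughout, $C=1.51$.

## III. Contours and their removal

### A. Contours and clusters

A *sea* is a connected component of the sites that are not full. Its *contours* are the closed curves of the dual lattice that separate it from full sites. Everything beyond a contour, as seen from the sea, is its *full side*.

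The sites enclosed by the outer contour of a finite sea form a *hole*. For any other contour the full side is finite and is called a *droplet*. Droplets may contain holes, and holes may contain droplets. The droplets of a closed trail are those of its infinite sea, and the holes of a droplet are its maximal ones.

A contour passes through a cyclic sequence of elementary triangles. Each triangle with two sea sites contributes the edge between them. These *shell edges* form a closed walk whose length $\ell$ we call the length of the contour. The contour encloses at most $\ell^2$ sites.

Between successive shell edges, the walk visits a site bonded to $j$ consecutive full neighbors:

- For $j=1$ the walk has a convex corner.
- For $j=2$ it goes straight on.
- For $j=3,4$ it has a concave corner, which is necessarily a double site.

The total turning is $\pm360^\circ$. Thus every hole has a concave corner, and the number of convex corners is at most six plus twice the number of concave ones.

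We call the straight pieces *walls*. A light site with $j=2$ has no further bond, so strands leave a contour only at corners and double sites. A shell edge is *up* or *down* according to the orientation of its triangle. This class changes exactly when $j$ is odd.

Fix a large integer $W$ and put $r=100W$. Within one sea, link a double site to every double site and contour within distance $10r$. A *cluster* $\mathcal C$ is a connected component of this structure that contains a contour. Let $m$ be its number of double sites, $\ell(\mathcal C)$ its total contour length, and $|\mathcal C|=m+\ell(\mathcal C)$.

A cluster has at most $A(m+1)$ contours and corners. Given one of its sites, it is determined by $A(m+1)$ nonnegative integers with sum at most $2|\mathcal C|$, together with one of $A^{m+1}$ further choices. The integers are wall lengths and positions along contours. Summing geometric series, for fixed $B,\sigma>0$ and small $\varepsilon$ we get

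$$
\sum_{\mathcal C\ni0,\ |\mathcal C|\ge L}(B\varepsilon)^m e^{-\sigma|\mathcal C|}\le Ae^{-\sigma L/2}. \tag{7}
$$

Restricting the sum to $m\ge1$ gains a factor $\varepsilon$.

### B. Removal of a cluster

An *exterior configuration* $\xi$ of $\mathcal C$ specifies the bonds and pairings at all sites that are not on the full side of a contour of $\mathcal C$. We require that its strands form no circuit and connect all contours of $\mathcal C$. This is automatic when $\xi$ comes from a closed trail, or from the inside of a hole in a configuration counted by $Y$.

**Lemma 1.** *Assume Eq. (6). For large $W$ there is $\sigma>0$ such that, for every cluster and every set of its exterior configurations,*

$$
C^{\ell(\mathcal C)}\sum_\xi w(\xi)\le A(A\varepsilon)^m e^{-\sigma|\mathcal C|}\sum_\gamma w(\gamma). \tag{8}
$$

*The last sum is over closed trails, each obtained from some $\xi$ by changes within distance $A$ of $\mathcal C$. Such a trail passes within distance $A$ of $\mathcal C$ and has at most $A|\mathcal C|$ more monomers than $\xi$. It has the same full and double sites as $\xi$, except that the double sites of $\mathcal C$ have disappeared.*

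*Proof.* We construct the trails in four steps.

**Step 1: closing the strands.** Delete all bonds crossing the contours, and add a bond on every up shell edge. At each passage of a contour, a site loses $j$ bonds. It gains one if $j$ is odd, and zero or two if $j$ is even. Degrees therefore stay even and do not increase. An edge that already carried a bond is counted twice for the moment.

Pair the bonds arbitrarily at the double sites of $\mathcal C$. We obtain a family of circuits, each containing an up shell edge or one of these sites.

**Step 2: joining circuits along down walls.** A *segment* is a maximal piece of a down wall whose sites are farther than $r/2$ from all double sites of $\mathcal C$. An end of a segment is *free* if it is a convex corner and the next shell edge is also that far from them.

There is no concave corner within distance $40W$ of a segment. In that neighborhood, the adjoining part of the full side is therefore a convex polygon. For a segment longer than $20W$, excluding $10W$ sites at each end, two cases remain:

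- It is *thick* if the $W$ rows behind it belong to the full side.
- It is *thin* if an up wall runs opposite to it within those rows.

The same alternative applies to up walls far from double sites.

The *band* of a segment is the strip of triangles that the contour crosses along it. At each free end we extend the strip by the triangle of the next shell edge, unless another band has used that triangle. To *open* a band is to take the symmetric difference of the bonds with the boundary of the strip. This lays two lines along the segment, one on the shell and one on the first row behind it.

Step 1 used only the shell, and by convexity two bands can meet only at their end triangles. Opening thus keeps all its sites light, except near an end that is not free. If both ends are free and lie on different circuits, opening the band joins those circuits.

Leave the thin segments alone. Go through the other segments with two free ends, opening the band whenever its ends lie on different circuits. Then open the bands of all non-thin segments that have an end which is not free.

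A doubled edge far from the double sites is a circuit by itself, and it is flanked by a segment that is not thin. One of its copies is therefore removed in this step.

**Step 3: removing the double sites.** Tile the lattice by regular hexagons of radius $r$, called cells. *Clear* every cell that comes within distance $r$ of a double site of $\mathcal C$.

Cleared cells lie within $3r$ of these sites. By the definition of a cluster, they contain no full site of $\xi$ and no double site of another cluster. Moreover, each of their sites that has a neighbor in an uncleared cell is light.

Delete all bonds with both ends in cleared cells. Between each two adjacent cleared cells, restore one or two bonds near the middle of the common side, preserving the parity of the number of bonds between them. A site of a cleared cell with exactly one bond is a *terminal*. Each cell has an even number of terminals.

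Pair the terminals of each cell provisionally, and treat the cells one at a time. Each terminal of the current cell is connected to another by a strand outside it. Call a join of two terminals *safe* if they are not yet connected. Any three consecutive terminals contain a consecutive pair whose join is safe. We work inward through the concentric rings of the cell:

- On the outer ring, if all non-corner sites of a side are terminals, make one safe join there by a single edge.
- On each later ring, divide the terminals into consecutive triples and make one safe join along the ring in each triple.

In both cases every side retains a non-corner site that is not a terminal. Omitting these six sites, the ring is matched to the next ring by lattice edges. Move the remaining terminals inward along those edges.

On each later ring the number of terminals falls from $N$ to at most $N/3+2$. Only two remain long before the center is reached, and we join them. All sites of the cell are now light, and all circuits through its terminals have become one.

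The result is a single closed trail. Indeed, after Step 2, successive up walls of a contour lie on one circuit or are connected through cleared cells, unless a thin segment separates them. Each end of a thin segment is connected to the opposite up wall. This happens through the short walls closing the strip if the end is free, and through cleared cells otherwise. Thus all strands ending on one contour have been merged, and the strands of $\xi$ connect the different contours.

**Step 4: letting the lines fluctuate.** Call a shell edge *regular* if it is farther than $10r$ from the double sites of $\mathcal C$ and farther than $10W$ from the ends of its wall. All but $A(m+1)$ shell edges are regular. They form at most $A(m+1)$ stretches, each thick or thin. We count stretches shorter than $10W$ as irregular.

A thick stretch carries one line if it is up and at most two if it is down. Replace each line by a directed path in its own corridor of width $W/6$ behind the wall, using steps at angles $0$ and $\pm60^\circ$ to the wall. The corridors are disjoint from each other and from the rest of the trail. Reaching them takes a bounded number of additional steps per stretch.

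Define $t>0$ by $\omega_1(t^2+2t)=1$, and put $\lambda=t^{-2}$. The numbers $\omega_1t^2,\ \omega_1t,\ \omega_1t$ are the step probabilities of a random walk with no transverse drift. A path spanning a distance $d$ has weight $\lambda^d$ times its probability. The paths confined to a corridor therefore have total weight at least $A^{-1}(\lambda e^{-\kappa})^d$, where $\kappa\to0$ as $W\to\infty$.

By Eq. (6), $1\le t<1.526$. Hence $\lambda\le1$ and

$$
\frac{\lambda^{3/2}}{\omega_1}=\frac{t+2}{t^2}>1.514>C. \tag{9}
$$

Let $\ell_1$ and $\ell_2$ be the thick and thin regular lengths. The construction works equally well with up and down interchanged. Choose the version in which down walls account for at most half of $\ell_1$, so that the fluctuating lines span at most $3\ell_1/2$. Apart from $A(m+1)$ edges, thin stretches face each other in pairs, and each pair carries one straight line.

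In $\xi$, each regular shell site has weight $\omega_1$ and each double site has weight at most $\varepsilon$. All other changes affect at most $A(m+1)$ sites. Given $\mathcal C$ and $\gamma$, we can recover $\xi$ and the chosen paths up to $A^{m+1}$ possibilities. The left side of Eq. (8) is therefore at most

$$
A(A\varepsilon)^m\left(\frac{C\omega_1e^{2\kappa}}{\lambda^{3/2}}\right)^{\ell_1}\left(C^2\omega_1\right)^{\ell_2/2}\sum_\gamma w(\gamma).
$$

For large $W$ both brackets are uniformly smaller than one, by Eq. (9) and $C^2/3<1$. Since $|\mathcal C|\le\ell_1+\ell_2+A(m+1)$, Eq. (8) follows. ∎

The weights of unchanged sites play no role in this comparison. The construction also preserves the other clusters, so it can be applied to several clusters in succession.

## IV. Partition function of a droplet

To use Lemma 1, we need to bound the interior of a droplet by $C^{|\partial\Lambda|}$, with no error proportional to its area.

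### A. Case of sparse holes

Let $\Lambda$ be a droplet from which $\nu-1$ holes have been removed. Let $Y_\delta(\Lambda)$ be the part of $Y(\Lambda)$ coming from configurations whose holes $H$ lie in $\Lambda$ and satisfy $\sum_H|H|^2\le\delta|\Lambda|$.

**Lemma 2.** *There is $\delta_0>0$ such that, if $\delta\le\delta_0$ and $\omega\in\mathcal N$ satisfies Eq. (6), then*

$$
Y_\delta(\Lambda)\le(5/4)^\nu C^{|\partial\Lambda|}. \tag{10}
$$

*Proof.* We use copies of $\Lambda$ to construct configurations in a large rhombus $Q$, and then apply Eq. (5).

Normalize the terms of $Y_\delta$ to a probability distribution. Order the sites of $\Lambda$. For each site $z$, let $g_z$ be the entropy of its bonds and pairing conditioned on the earlier sites, plus the mean logarithm of its weight. Then $\sum_zg_z=\ln Y_\delta$.

Put $T=\Lambda\cup\partial\Lambda$. Order the translates of $T$ that meet $Q$ uniformly at random, and assign each site of $Q$ to the first tile containing it. Its position in that tile is uniform on $T$. Sample a configuration independently in each tile.

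Let $U$ be the set of sites assigned to the shell of their tile. Adjacent sites outside $U$ belong to the same tile, so their states are compatible. Conditioning on fewer variables increases entropy. Thus, for a fixed covering, the entropy of the visible states plus their mean logarithmic weight is at least the sum of the visible $g_z$.

Call a hole *broken* if an earlier tile hides part of it, and let $B$ be the set of visible sites of broken holes. Suppose a site $z$ lies in a hole $H$ of its tile. A tile containing part of $H$ but not $z$ has a shell site in $H$, so there are at most $|H||\partial\Lambda|$ such tiles. Each precedes all tiles containing $z$ with probability less than $1/|T|$. Averaging over the position of $z$ gives

$$
\mathbb P(z\in U)=\frac{|\partial\Lambda|}{|T|},\qquad
\mathbb P(z\in B)\le\delta\,\frac{|\partial\Lambda|}{|T|}.
$$

Make all sites of $U\cup B$ full. This is consistent, since every vacant edge at a retained site lies within an unbroken hole. We also make full the outer layer of $Q$ and any hole meeting it. Their contribution is $O(|\partial Q|)$ for fixed $\Lambda$.

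Choose the new pairings successively and uniformly among those that close no circuit. Treat $B$ first, and then $U$, from the last tile to the first. The shell of a tile has at most $\nu$ components. In each, proceed along a spanning tree toward its root.

Every visible non-root site then has an untreated neighbor. Its parent is either visible in the same tile or assigned to the shell of an earlier one. Such a site has at least $10$ allowed pairings. Roots and sites of $B$ have at least $8$.

It remains to bound the entropy lost by overwriting $B$. Every component of $B$ touches $U$, so counting connected sets gives $\sum_B\delta^{|B|}\le e^{A\delta|U|}$. The entropy of $B$ and its former states is therefore at most $A\delta|U|+(A+\ln\delta^{-1})\,\mathbb E|B|$. Discarding the former weights causes no loss, since they are at most one.

The Gibbs variational inequality, averaged over coverings, now gives

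$$
\ln Y(Q)\ge\frac{|Q|}{|T|}\Big[\ln Y_\delta+|\partial\Lambda|\big(\ln(10\omega_3)-A\delta\ln\delta^{-1}\big)-\nu\ln\tfrac54\Big]-O(|\partial Q|).
$$

By Eq. (5), the square bracket cannot be positive. Since $1/(10\omega_3)\le1.5/0.994<C$, Eq. (10) follows for small $\delta$. ∎

### B. Case of arbitrary holes

Consider two sets of weights $\tilde\omega$ and $\omega'$ satisfying Eq. (6), with $\omega'\in\mathcal N$. Fix $\delta\le\delta_0$ and assume that

$$
\tilde w\le w'\quad\text{whenever at most a fraction $\delta$ of the sites is not full.} \tag{11}
$$

For a fixed constant $A_1$, consider the following statements about $\tilde\omega$.

- $D(s)$: every droplet with at most $s$ sites satisfies $\tilde Y(\Lambda)\le2C^{|\partial\Lambda|}$.
- $V(s)$: for every $n$, the closed trails with $n$ monomers whose droplets have at most $s$ sites each have total weight at most $A_1n$.

**Lemma 3.** *If $\varepsilon$ is small enough in terms of $\delta$ and $A_1$, then $D(s-1)$ and $V(s-1)$ imply $D(s)$.*

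*Proof.* Let $h(L)$ be the sum of $(5/4)C^\ell\tilde w$ over holes with contour length $\ell\ge L$, together with their contents. Here the lexicographically first site of the hole is fixed, and its droplets have fewer than $s$ sites.

Take the cluster containing the outer contour of the hole. It has $m\ge1$. Bound the interiors of its droplets by $D(s-1)$ and apply Lemma 1. The resulting trail has diameter at most $A|\mathcal C|$, and its droplets have fewer than $s$ sites. By $V(s-1)$, the last sum in Eq. (8) is at most $AA_1$ times a fixed power of $|\mathcal C|$. Equation (7) gives

$$
h(L)\le AA_1\varepsilon\,e^{-\sigma L/4}. \tag{12}
$$

Now take a configuration in a droplet $\Lambda$ with at most $s$ sites. Let $M(L)$ count its holes with contour length at least $L$, and let $v(L)$ count the sites outside these holes. Let $L_1$ be the least $L\ge3$ such that

$$
M(L)\ge\delta\,v(L)/L^{10}.
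$$

Remove those $M=M(L_1)$ holes. If there is no such $L$, remove nothing. Let $v$ be the number of remaining sites.

Since $v(L)$ is non-decreasing, the remaining holes satisfy

$$
\sum_H|H|^2\le\delta v\sum_{\ell\ge3}\ell^{-6}\le\delta v.
$$

By Eq. (11), Lemma 2 applies to the remaining region.

To specify the removed holes, scan $\Lambda$ lexicographically. Declare each hole at its first site and skip its other sites. The scan has $v+M$ steps, with $v\le ML_1^{10}/\delta$, so there are at most $(2eL_1^{10}/\delta)^M$ choices of positions. Consequently

$$
\tilde Y(\Lambda)\le\frac54C^{|\partial\Lambda|}\Big[1+\sum_{L_1\ge3}\sum_{M\ge1}\big(2eL_1^{10}h(L_1)/\delta\big)^M\Big].
$$

By Eq. (12), this is at most $2C^{|\partial\Lambda|}$ for small $\varepsilon$. ∎

## V. Thermodynamic properties of the model on the triangular lattice

Fix $\tau\in[\tau_1,\tau_2]$ and put $\omega=(x,ux^2,\tau x^3)$. In Secs. V A and V B we assume that

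$$
\rho_+(\tau)<1-\eta. \tag{13}
$$

For small $\theta'>0$, the weights $w'=w\,e^{\theta'[3N_3-(1-\eta)n]}$ then belong to $\mathcal N$.

Put $\delta=\min(\delta_0,\eta/2)$. If at most a fraction $\delta$ of the sites is not full, then $3N_3\ge(1-\delta)n$, so $w'\ge we^{\theta'\eta n/2}$. Equation (11) therefore holds whenever

$$
\tilde w\le we^{\theta n},\qquad0<\theta\le\theta'\eta/2.
$$

For two such choices of $\tilde w$, we show that $D(s)$ implies $V(s)$ with a constant $A_1$ independent of $s$ and $\eta$. Since $D(0)$ is vacuous, Lemma 3 then gives $V(s)$ for every $s$.

### A. Gap in the density of full sites

Let $L_0\ge30$ be a large constant. Put $c=1/(2+12L_0)$ and

$$
\tilde w=w\,e^{\theta[3N_3-(1-c)n]}.
$$

For a closed trail, let $M(L)$ count the clusters of its infinite sea with $|\mathcal C|\ge L$. Let $n(L)$ count the monomers outside their droplets. Let $L_1$ be the least $L\ge L_0$ with $M(L)\ge n(L)/L^{10}$, and select those $M$ clusters. If there is no such $L$, select none. Let $n'$ be the number of monomers outside the selected droplets.

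The droplets of unselected clusters with $|\mathcal C|\ge L_0$ hold at most

$$
3n'\sum_{L\ge L_0}L^{-8}\le n'/2
$$

monomers. A droplet with contour length $\ell<L_0$ holds at most $3L_0\ell$ monomers. The sum of all contour lengths is at most twice the number of monomers in the sea. The sea therefore contains at least $cn'$ monomers, none of them on full sites. Hence $\tilde w\le w$ outside the selected droplets.

If no cluster is selected, Eq. (3) bounds the total weight by $A$.

Otherwise, take the selected clusters in turn, bound their droplet interiors by $D(s)$, and apply Lemma 1. This leaves a closed trail, weighted by $w$, with

$$
n''\le n'+A\sum|\mathcal C|\le An
$$

monomers. To locate the removed clusters, mark one nearby monomer for each. With $y=L_1^{-10}$ we have $yn'\le M$, so the number of markings is at most

$$
\binom{n''+M}{M}\le y^{-M}(1+y)^{n''+M}\le(e^2/y)^Me^{Ay\sum|\mathcal C|}.
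$$

For large $L_0$ we have $Ay<\sigma/2$. By Eqs. (3), (7) and (8), these trails have total weight at most

$$
An\sum_{L_1\ge L_0}\sum_{M\ge1}\big(AL_1^{10}e^{-\sigma L_1/4}\big)^M.
$$

We fix $L_0$ so that the double sum is less than one. This choice, and hence $c$, does not depend on $\eta$ or $u$. We have proved $V(s)$.

It follows that $f(u,\tau e^{3\theta})-f(u,\tau)\le\theta(1-c)$. By convexity,

$$
\rho_+(\tau)<1-\eta\quad\Longrightarrow\quad\rho_+(\tau)\le1-c. \tag{14}
$$

### B. Behavior at $\tau_2$

We show that Eq. (13) is impossible at $\tau_2$, where $x=0.186$. Take $\tilde w=we^{\theta n}$ with $\theta$ small, and assume $D(s)$.

Traverse a closed trail from the leftmost site of its top row. On each arrival at a sea site, record whether the site is light or double, and record the exit bond. If that bond enters a new droplet, record the droplet, its interior and the double sites of its shell. Passing through a known droplet requires no further information.

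Assign weight $\tilde\omega_1$ to a light visit and $\varepsilon^{1/4}$ to each visit to a double site. This leaves a factor $\varepsilon^{1/8}$ for each bond between a double site and a droplet.

A light site with an untraversed bond into a known droplet has only one possible exit. Count such a step as $5\tilde\omega_1$, and compensate by a factor $1/5$ in the weight of that droplet.

Suppose that $b$ bonds cross the contour of a droplet, $b_2$ of them at double sites. The droplet is entered $b/2$ times, and each entry after the first is either forced or made from a double site. Its weight is therefore at most

$$
\tilde Y(\Lambda)\,5^{1-b/2}(5\varepsilon^{1/8})^{b_2}. \tag{15}
$$

Let $\Sigma$ be the sum of these weights over new droplets entered through a given bond, at any step after the first.

If $b_2\ge1$, then $D(s)$ bounds Eq. (15) by $A^{b_2+1}\varepsilon^{b_2/8}(C/5)^\ell$. The counting used for Eq. (7) shows that these droplets contribute $O(\varepsilon^{1/8})$.

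If $b_2=0$, the droplet is a convex polygon, possibly degenerate. If its perimeter is $p$, then $\ell=p+6$ and $b=2p+6$. It is first entered at one of its six corners. By rotation symmetry, these droplets contribute at most the sum of $\tilde Y(\Lambda)5^{-p-2}$ over shapes up to translation.

Each shape is a Minkowski sum of unit segments in three directions and unit triangles in two orientations. The number $b_p^{*}$ of shapes of perimeter $p$ thus satisfies

$$
\sum_pb_p^{*}z^p\le G(z)=(1-z^2)^{-3}(1-z^3)^{-2}.
$$

Pick's formula and the isoperimetric inequality for hexagons give $|\Lambda|\le1+p(p+6)/12$. For $p\le15$, as $\varepsilon,\theta\to0$, we obtain

$$
\tilde Y(\Lambda)\le(5/4)^{|\Lambda|}+o(1)\le\tfrac54(3/2)^p+o(1).
$$

For $p\ge16$ we use $D(s)$ and

$$
2C^6\sum_{p\ge16}b_p^{*}(C/5)^p\le24\,(0.302/0.7)^{16}G(0.7)<0.001.
$$

Since $G(0.3)<1.402$, for small $\varepsilon$ and $\theta$ we have

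$$
\Sigma\le\tfrac1{25}\Big[\tfrac54G(0.3)+0.001\Big]+o(1)<0.071.
$$

The first step has bounded total weight. Whatever the history, the choices at each later step have total weight at most

$$
(5\tilde\omega_1+5\varepsilon^{1/4})(1+\Sigma)\le0.93\times1.071+o(1)<1.
$$

Summing over the number of steps bounds the weight of all the trails by a constant. This proves $V(s)$.

Hence $Z_n(\omega)e^{\theta n}\le A_1n$ for every $n$, which contradicts $x=e^{-f}$. We conclude that

$$
\rho_+(\tau_2)\ge1-\eta. \tag{16}
$$

### C. Behavior at $\tau_1$ and location of the transition

At $\tau_1$ we have $a_1\le5/3$, $a_2\le1$ and $a_3=0.995$. By Eq. (4), the trails with $3N_3\ge(1-c)n$ have total weight at most a polynomial times

$$
(5/3)^{cn}\,0.995^{(1-c)n/3}.
$$

This is exponentially small, because $c<0.003$. The weights $w\,e^{\theta[3N_3-(1-c)n]}$ therefore belong to $\mathcal N$ for small $\theta>0$, and $\rho_+(\tau_1)\le1-c$.

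The function $\rho_+$ is non-decreasing and right-continuous. By Eq. (16), there is a least $\tau_c\in(\tau_1,\tau_2]$ with $\rho_+(\tau_c)\ge1-\eta$. Equation (14) gives $\rho_+\le1-c$ on $[\tau_1,\tau_c)$, so $\rho_-(\tau_c)\le1-c$. This proves the theorem. ∎

## VI. Final discussions and conclusions

For a whole interval of values of $u$, the ISAT model on the triangular lattice has a first-order collapse transition. This establishes the small-$u$ part of the coil–crystal line proposed in Ref. [3], and excludes a continuous change between the two phases there.

The result also resolves the conflict noted in Ref. [6]. For small $u$, the non-polymerized phase on the Bethe lattice is bounded by the planes $\omega_1=1/5$ and $\omega_3=1/15$. Its canonical free energy is thus

$$
f_{\rm Bethe}=\max\{\ln5,\ \tfrac13\ln(15\tau)\},
$$

which has a corner at $\tau=25/3$. A critical end-point of the grand-canonical diagram can therefore be a first-order point for a single chain. The theorem shows that such a corner survives the loops and fluctuations of a two-dimensional lattice.

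The mechanism is geometric. A straight wall of the crystal is covered by singly visited sites whose two bonds both point inward. These sites pay the monomer fugacity without gaining the entropy of a free strand. Equation (9) shows that this loss is large enough to suppress large finite droplets, even though the surrounding coil is critical.

Several questions remain open. We have not estimated $u_0$ or $c$, and the values supplied by the proof are very small. In particular, the proof does not reach the case $u=1$ simulated in Ref. [3], or the multicritical point. It concerns closed trails; open trails are expected to have the same free energy, but we have not proved this. On the cubic lattice, strands can leave a flat face at every site, so that case requires a different estimate for the walls.
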